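# Frequentist coverage of credible sets for Bayesian neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the credible sets of a fully Bayesian neural network are confidence sets. In fixed design regression we show that they are, once the radius is multiplied by a factor of order $\sqrt{\log n}$, uniformly over functions that satisfy a polished tail condition for network approximation. The result covers networks with one hidden layer, standard normal weights and fixed or Poisson width. It also covers deep residual networks with Poisson widths whose blocks are connected to the output with suitably large gains. Nothing is assumed about the design or the learned features. For the deep ReLU prior the posterior adapts to compositional classes at the minimax rate, without a logarithmic loss. We also show that typical smooth functions are covered, and that the order of the inflation cannot be reduced.

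## 1. Introduction

The usual reason for putting a prior on the weights of a neural network is to obtain a measure of uncertainty along with the fit [12, 15]. One reports a set of posterior probability $95\%$ and hopes that it contains the regression function. In infinite dimensional models this hope can fail even for conjugate priors [3, 6].

Much is known about recovery. Posteriors of deep networks contract at the minimax rate up to logarithmic factors, and they adapt to smoothness and to the compositional structures of [21]; see [2, 8, 16, 18]. Such theorems bound the spread of the posterior from above. Coverage requires a bound from below.

Results in that direction are few. Wang and Ročková [25] prove Bernstein–von Mises theorems for certain real functionals. The closest work on the whole function is by Franssen and Szabó [5]. They train the hidden layers on part of the data, freeze them, and put a prior on the last layer only. They obtain coverage after a logarithmic inflation, with an architecture tuned to the smoothness and under a near-orthogonality assumption on the trained features. To our knowledge, coverage of the regression function has remained open for the full posterior, even with one hidden layer.

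Some restriction on the truth is needed, because honest confidence balls cannot adapt over a large scale of smoothness classes [9, 19]. The polished tail condition was introduced for this purpose in [24]. Rousseau and Szabó [20] turned it into a general method for sieve priors, with two steps:

1. A polished tail condition on the approximation error keeps the posterior away from models that are too small.
2. Within a large model, the posterior cannot put much mass on a small ball.

In their examples the second step rests on a local equivalence between the statistical distance and the Euclidean distance of the parameters. Networks have no such equivalence. Units can be inactive, repeated or nearly dependent, so a wide network can have almost no posterior spread.

We carry the method of [20] over to networks by replacing the dimension of the model with MacKay's number $\gamma$ of well-determined parameters [12]. Given the hidden weights, $\gamma$ is exactly the total posterior variance. We show that the conditional posterior mean is, up to a negligible error, an average of networks of mean width $O(\gamma)$. A small posterior variance would therefore produce a small network that approximates the truth well, and the polished tail condition forbids this.

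The averaging formula is a known identity for determinantal sampling [4, 14]. Compression of networks according to their degrees of freedom appears in [1, 23]. The new step is to use these tools to bound the radius of a credible set from below.

### 1.1. Setup and notation

We observe
$$Y_i=f_0(x_i)+Z_i,\qquad i=1,\dots,n,$$
with arbitrary fixed $x_i\in[0,1]^d$ and independent standard normal $Z_i$. Functions are identified with their vectors of values at the design points. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\|f\|_n=\|f\|/\sqrt n$. We assume $\|f_0\|_n\le B$, where $B$ need not be known.

Let $\sigma$ be 1-Lipschitz with $|\sigma(0)|\le1$. Fix a depth $H\ge1$, a dimension $D\ge d$ and a number $A\ge0$. The initial state $z_0(x)\in\mathbb R^D$ is either $(x,0,\dots,0)$ or the output of a *stem*. A stem is a feedforward network with activation $\sigma$, a fixed architecture and unknown weights. For $l=1,\dots,H$ set
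$$\phi_{lj}(x)=\sigma\big(w_{lj}\cdot(z_{l-1}(x),1)\big),\qquad z_l(x)=z_{l-1}(x)+\sum_{j=1}^{k_l}a_{lj}\phi_{lj}(x),$$
with $w_{lj}\in\mathbb R^{D+1}$ and $a_{lj}\in\mathbb R^D$. The network is
$$f(x)=\xi_0+\sum_{l=1}^H\tau_l\sum_{j=1}^{k_l}\xi_{lj}\phi_{lj}(x),\qquad \tau_l=n^{A+6(H-l)}. \tag{1}$$
For $H=1$ and $A=0$ this is an ordinary feedforward network. For $H\ge2$ it is a residual network with skip connections to the output, as in [17].

Given the widths, **all parameters are a priori independent and standard normal**. The gains $\tau_l$ thus act as prior standard deviations of the output weights. For the widths we allow two choices.

**(P)** The widths $k_1,\dots,k_H$ are independent Poisson$(\lambda)$. Priors on the width go back at least to [13].

**(W)** We have $H=1$, there is no stem, and the width is a fixed number $W\le n^2$.

Let $h$ collect the widths and all parameters other than $\xi$. Then $f=\Psi_h\xi$, where $\Psi_h=(\mathbf 1,\tau_1\Phi_1,\dots,\tau_H\Phi_H)$ and $\Phi_l=(\phi_{lj}(x_i))_{i,j}$. With $K_h=\Psi_h\Psi_h^T$,
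$$f\mid h,Y\sim N\big(\mu_h,\ K_h(I+K_h)^{-1}\big),\qquad \mu_h=K_h(I+K_h)^{-1}Y. \tag{2}$$
Put $\gamma_h=\operatorname{tr}K_h(I+K_h)^{-1}$. The intercept column gives $\gamma_h\ge1/2$.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d,D,H,A,\lambda$ and the stem architecture. Statements are for $n$ large enough, with a threshold that does not depend on the design or on $f_0$ except through $B$.

## 2. Main results

Let $\hat f$ be any estimator and $\alpha\in(0,1)$. Let $r_\alpha$ be the smallest $r$ with $\Pi(\|f-\hat f\|_n\le r\mid Y)\ge1-\alpha$. The inflated credible ball is
$$\hat C(L,\alpha)=\{f:\|f-\hat f\|_n\le Lr_\alpha\}.$$

We use two classes of networks of the form (1).

- $\mathcal N(k)$ consists of the networks with widths at most $k$ whose squared parameters sum to at most $k\log n$.
- $\mathcal N^+(k)$ consists of the networks with widths at most $k\wedge n^2$ whose parameters lie in $[-n^3,n^3]$.

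The corresponding approximation errors are
$$b(k)=\min_{g\in\mathcal N(k)}\|g-f_0\|_n^2,\qquad b^+(k)=\min_{g\in\mathcal N^+(k)}\|g-f_0\|_n^2 .$$
Both are non-increasing, and $b^+(k)\le b(k)$ for $k\le n$. With minima over positive integers, define
$$k_n=\min\Big\{k: b(k)\le \frac{k\log n}n\Big\},\qquad \varepsilon_n^2=\frac{k_n\log n}{n},\qquad \underline k_n=\min\{k: b^+(k)\le M^2\varepsilon_n^2\}.$$
The constant $M\ge1$ depends only on the prior and is fixed in Section 5.

The width $k_n$ balances bias and complexity, and $\underline k_n\le k_n$ is the smallest width that achieves a comparable error. Since $b(k)\le B^2$, we have $k_n\log n\le B^2n+\log n$.

The following definition adapts that of [20].

**Definition 1.** Let $R\ge2$ and $k_0\ge1$ be integers and let $\rho\in(0,1)$. The function $f_0$ has a *polished tail*, written $f_0\in\Theta_n(R,k_0,\rho)$, if $\|f_0\|_n\le B$ and
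$$b(Rk)\le\rho\, b^+(k)\qquad\text{for all }k_0\le k\le k_n .$$

In words, multiplying the width by a constant reduces the best error by a constant factor, and moderate weights suffice to do so.

**Lemma 1.** *On $\Theta_n(R,k_0,\rho)$ the ratio $k_n/\underline k_n$ is bounded by a constant depending only on $R,k_0,\rho$ and $M$.*

The proof is in Section B.1.

### 2.1. Coverage

**Theorem 1.** *Assume (P), or (W) with $W\ge k_n$. There is a constant $C_0$ with the following property. For every $\alpha\in(0,1)$, all large $n$, every design, every centre $\hat f$ and every $f_0$ with $\|f_0\|_n\le B$,*
$$P_{f_0}\big(f_0\in\hat C(L,\alpha)\big)\ge1-\frac1n\qquad\text{whenever}\qquad L\ge\frac{C_0}{1-\alpha}\sqrt{\frac{k_n}{\underline k_n}\log n}.$$

Together with Lemma 1 this gives honest coverage.

**Corollary 1.** *Under (P) there is a constant $L_0$, depending on the prior and on $\alpha,R,k_0,\rho$, such that*
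$$\inf_{f_0\in\Theta_n(R,k_0,\rho)}P_{f_0}\big(f_0\in\hat C(L_0\sqrt{\log n},\alpha)\big)\to1 .$$
*Under (W) the same holds with the infimum restricted to functions with $k_n\le W$.*

Theorem 1 is proved in Section 5. The main step relates the error of the posterior to its own variance $\gamma_h$. It needs no tail condition. From now on write $T=k_n\log n=n\varepsilon_n^2$.

**Lemma 2.** *Under the assumptions of Theorem 1 there are a constant $C_1\ge1$ and an event $\Omega$ of probability at least $1-1/n$ such that, on $\Omega$, the posterior gives mass at least $1-2/n$ to the set of $h$ satisfying*
$$\|\mu_h-f_0\|^2\le C_1(T+\gamma_h\log n)\qquad\text{and}\qquad n\,b^+(C_1\gamma_h)\le C_1(T+\gamma_h\log n). \tag{3}$$

**Remark 1.** The actual widths do not appear in (3). This is why Theorem 1 holds for networks with many more units than observations.

### 2.2. Size

With Poisson widths the ball also adapts to the truth.

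**Theorem 2.** *Assume (P), let $\hat f$ be the posterior mean, and let $0<\kappa<1/2$. With probability tending to one, uniformly over designs and over $\|f_0\|_n\le B$,*
$$\alpha\, r_\alpha^2\le E\big(\|f-f_0\|_n^2\mid Y\big)\le C_\kappa\big(\varepsilon_n^2\vee n^{-1+2\kappa}\big).$$

The proof is in Section B.4.

## 3. Application to ReLU networks

In this section $\sigma(u)=\max(u,0)$, there is no stem, the prior is (P), and the centre is the posterior mean. Constants may also depend on the function class. The propositions are proved in Appendix A.

### 3.1. Application to compositional classes

Following [21], let $\mathcal G$ be the class of functions $f_0=g_q\circ\dots\circ g_0$, where $g_i:\mathbb R^{d_i}\to\mathbb R^{d_{i+1}}$, $d_0=d$ and $d_{q+1}=1$. Each component of $g_i$ depends on at most $t_i$ variables and lies in a fixed ball of the Hölder space $C^{\beta_i}(\mathbb R^{t_i})$. Put
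$$\beta_i^*=\beta_i\prod_{l>i}(\beta_l\wedge1),\qquad s=\min_i\beta_i^*/t_i .$$
A Hölder ball on $[0,1]^d$ is the case $q=0$, with $s=\beta/d$.

**Proposition 1.** *For every $p$ there is a $p'$ such that the following holds when $H,D,A\ge p'$. For every class $\mathcal G$ with $q,d_i,\beta_i\le p$ and every design,*
$$\sup_{f_0\in\mathcal G}\varepsilon_n\le Cn^{-s/(2s+1)} .$$
*Consequently the posterior contracts at rate $n^{-s/(2s+1)}$, and $r_\alpha=O_P(n^{-s/(2s+1)})$, uniformly over $\mathcal G$.*

This is the minimax rate identified in [21], and the prior uses no information about $\mathcal G$ beyond $p$. The rates in [2, 8, 16, 18], which concern other priors and in part other losses, carry logarithmic factors. Here the confidence ball of Corollary 1 exceeds the minimax rate by at most its inflation factor.

### 3.2. Application to typical smooth functions

The ratio $k_n/\underline k_n$ in Theorem 1 is hard to compute for a given function. It can, however, be bounded for most functions of a class.

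**Proposition 2.** *(i) Let $P^*$ be a distribution of $f_0$ under which $\varepsilon_n\le e_n$ almost surely. Suppose that every $\|\cdot\|_n$-ball of radius $(M+1)e_n$ has $P^*$-probability at most $e^{-N_n}$. Then*
$$P^*\big(k_n/\underline k_n\le Cne_n^2/N_n\big)\ge1-e^{-N_n/2}.$$

*(ii) Let the design be the grid $\{1/m,\dots,1\}^d$, let $\beta>0$ be a non-integer, and let $H,D,A$ be as in Proposition 1. Let $\psi$ be smooth, supported in $(0,1)^d$ and equal to one on $[1/4,3/4]^d$. For $f_1\in C^\beta$, $\delta>0$ and independent uniform signs $\zeta_{j\nu}$, set*
$$f_0(x)=f_1(x)+\delta\sum_{j\ge0}2^{-j\beta}\sum_{\nu\in\{0,\dots,2^j-1\}^d}\zeta_{j\nu}\,\psi(2^jx-\nu).$$
*Then there is a non-random constant $C$, depending also on $f_1,\delta,\psi$, such that almost surely $k_n/\underline k_n\le C$ for all large $n=m^d$.*

Thus an arbitrarily small random perturbation of any Hölder function is covered with inflation of order $\sqrt{\log n}$.

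### 3.3. Necessity of the inflation

Rousseau and Szabó [20, Section 3.5] observed that parametric model selection overlooks signals of size $\sqrt{(\log n)/n}$. The same effect occurs here.

**Proposition 3.** *Let $d=1$ and $x_i=i/n$, and let $A$ be large enough in terms of $H$. There are functions $f_{0,n}$ that belong, for large $n$, to every class $\Theta_n(R,k_0,\rho)$ and satisfy*
$$P_{f_{0,n}}\big(f_{0,n}\in\hat C(L_n,\alpha)\big)\to0\qquad\text{whenever }L_n=o(\sqrt{\log n}).$$

## 4. Discussion

Coverage for a network does not require identifiability, a Laplace approximation or well-conditioned features. If the features are so degenerate that the posterior variance is small, then the network can be compressed. The polished tail condition limits how far compression can go.

The results have limits.

- When several layers have random width, we use the skip connections and the gains in (1). Without them a later layer might round off the output of an earlier one, so that a unit could be indispensable and yet add no variance. We do not know whether coverage then fails.
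- The dimension $D$ is fixed, so the number of parameters is proportional to the number of units. Two adjacent, fully connected layers of growing width are not covered.
- The loss is the empirical norm, the noise level is known, and the constants are not explicit.
- Under (W) we prove coverage but no bound on the size.

## 5. Proof of Theorem 1

We combine Lemma 2 with a bound on the posterior mass of small balls. Let $\lambda_i$ be the eigenvalues of the covariance in (2), so that $\sum_i\lambda_i=\gamma_h$. For $u>0$ and any centre $\hat f$,
$$E\big(e^{-u\|f-\hat f\|^2}\mid h,Y\big)\le\prod_i(1+2u\lambda_i)^{-1/2}\le(1+2u\gamma_h)^{-1/2}.$$
Markov's inequality with $u=1/(2\delta\gamma_h)$ gives
$$\Pi\big(\|f-\hat f\|^2\le\delta\gamma_h\mid h,Y\big)\le\sqrt{e\delta},\qquad\delta>0. \tag{4}$$

*Proof of Theorem 1.* Set $M^2=2C_1$ and $\Lambda=(k_n/\underline k_n)\log n$. Then $T=\Lambda\underline k_n$ and $\Lambda\ge\log n$. We work on $\Omega$.

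Let $h$ satisfy (3). If $\gamma_h\log n\le T$, then $b^+(C_1\gamma_h)\le M^2\varepsilon_n^2$. Hence $\underline k_n\le C_1\gamma_h$ and $T\le C_1\Lambda\gamma_h$. If $\gamma_h\log n>T$, this last inequality is immediate. In both cases (3) yields $\|\mu_h-f_0\|^2\le C\Lambda\gamma_h$.

By (2) and Markov's inequality, $\|f-\mu_h\|^2\le\Lambda\gamma_h$ except with conditional probability $1/\log n$. Therefore
$$\Pi\big(\|f-f_0\|^2\le C_2\Lambda\gamma_h\mid Y\big)\ge1-\frac2n-\frac1{\log n}. \tag{5}$$

Suppose now that $f_0\notin\hat C(L,\alpha)$, where $L>1$. By the triangle inequality, every $f\in\hat C(1,\alpha)$ satisfies $\|f-\hat f\|\le\|f-f_0\|/(L-1)$. From (4) and (5),
$$1-\alpha\le\Pi\big(\hat C(1,\alpha)\mid Y\big)\le\frac2n+\frac1{\log n}+\frac{\sqrt{eC_2\Lambda}}{L-1}.$$
This is impossible for large $n$ if $L\ge C_0\sqrt\Lambda/(1-\alpha)$ and $C_0$ is large. So $f_0$ is covered on $\Omega$. ∎

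### 5.1. Proof of Lemma 2

We use two deterministic lemmas, proved in Sections B.2 and B.3. Write $|\eta|_0$ for the number of nonzero entries of a vector $\eta$.

**Lemma 3.** *Let $\Psi$ be an $n\times N$ matrix, with $n\ge2$ and $N\le2n^2$. Put $K=\Psi\Psi^T$, $\gamma=\operatorname{tr}K(I+K)^{-1}$ and*
$$Q(y)=y^T(I+K)^{-1}y=\min_\xi\{\|y-\Psi\xi\|^2+\|\xi\|^2\}.$$
*For every $y\in\mathbb R^n$ there is a random vector $\eta\in\mathbb R^N$ with $\|\eta\|\le n\|y\|$ such that*
$$E|\eta|_0\le2\gamma+4,\qquad E\Psi\eta=K(I+K)^{-1}y,\qquad E\big(\|y-\Psi\eta\|^2+n^{-2}\|\eta\|^2\big)=Q(y).$$

Call $h$ *regular* if its parameters lie in $[-n,n]$ and, under (P), its widths are at most $n$.

**Lemma 4.** *If $h$ is regular and $\|\eta\|\le n^{5/3}$, then $\Psi_h\eta$ is within Euclidean distance $1/n$ of $\mathcal N^+(|\eta|_0+30D\gamma_h)$.*

*Step 1: the event $\Omega$.* Consider networks with widths at most $n^2$ and parameters in $[-n^3,n^3]$. By induction over the layers, all units and the output are bounded by $n^C$, and they are $n^C$-Lipschitz in the parameters. A network of widths at most $k$ has at most $Ck$ parameters. Hence, for $k\ge1$,
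$$\mathcal N^+(k)\text{ has a }(1/n)\text{-net for }\|\cdot\|\text{ with at most }e^{Ck\log n}\text{ points}. \tag{6}$$

By Gaussian tail bounds and a union bound, there is an event $\Omega$ of probability at least $1-1/n$ on which $\|Z\|^2\le2n$ and
$$|\langle Z,g-f_0\rangle|\le\|g-f_0\|\sqrt{Ck\log n}$$
for all $k\ge1$ and all points $g$ of the $k$th net. On $\Omega$, every $v$ within $1/n$ of $\mathcal N^+(k)$ therefore satisfies
$$2|\langle Z,v-f_0\rangle|\le\tfrac12\|v-f_0\|^2+Ck\log n. \tag{7}$$
We also have $\|Y\|\le n^{2/3}$ on $\Omega$.

*Step 2: the posterior selects hidden weights that fit.* Let $Q_h$ be the quadratic form of Lemma 3 for the matrix $\Psi_h$. Integrating out $\xi$ gives
$$\Pi(dh\mid Y)\propto e^{-Q_h(Y)/2}\,\nu(dh),\qquad \nu(dh)=\det(I+K_h)^{-1/2}\,\Pi(dh).$$
Let $|\nu|\le1$ be the total mass of $\nu$.

Choose $g\in\mathcal N(k_n)$ with $\|g-f_0\|^2\le T$, and pad it with zero units so that all its widths equal $k_n$. Its output weights satisfy $\|\xi_g\|^2\le T$. For a large constant $C$, define a set $\mathcal B$ of hidden configurations as follows.

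- Under (P), all widths equal $k_n$ and all parameters of $h$ are within $n^{-C}$ of those of $g$.
- Under (W), the parameters of the first $k_n$ units are within $n^{-C}$ of those of $g$. The other units are free, and we extend $\xi_g$ by zeros.

The squared parameters of $g$ sum to at most $T$, so $\Pi(\mathcal B)\ge e^{-CT}$. For $h\in\mathcal B$ we have $\|\Psi_h\xi_g-g\|\le1/n$. By (7),
$$Q_h(Y)\le\|Y-\Psi_h\xi_g\|^2+\|\xi_g\|^2\le\|Z\|^2+CT,\qquad h\in\mathcal B. \tag{8}$$

Adding a column $v$ to $\Psi_h$ multiplies $\det(I+K_h)$ by a number between $1$ and $1+\|v\|^2$. Under (P) this gives $\nu(\mathcal B)\ge e^{-CT}$.

Under (W), let $K'$ be the matrix $K_h$ formed without the first $k_n$ units. Then $\det(I+K')\le\det(I+K_h)$ always, and $\det(I+K_h)\le e^{CT}\det(I+K')$ on $\mathcal B$. Since $K'$ is a priori independent of the event $\mathcal B$,
$$\nu(\mathcal B)\ge e^{-CT}\,\Pi(\mathcal B)\int\det(I+K')^{-1/2}d\Pi\ge e^{-CT}\,\Pi(\mathcal B)\,|\nu|.$$
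In both cases (8) implies
$$\int e^{-Q_h(Y)/2}\,\nu(dh)\ge e^{-\|Z\|^2/2-CT}\,|\nu|. \tag{9}$$
It follows that, for $C_3$ large enough,
$$\Pi\big(Q_h(Y)>\|Z\|^2+C_3T\mid Y\big)\le e^{-T}\le1/n. \tag{10}$$

Next we discard irregular $h$. Under (P) their prior mass is at most $e^{-(n\log n)/2}$, and $|\nu|\ge e^{-CT}$. Under (W) their prior mass is at most $e^{-n^2/3}$, and $|\nu|\ge e^{-Cn\log n}$ because $\det(I+K_h)\le n^{Cn}$ for regular $h$. Since $Q_h\ge0$, $\|Z\|^2\le2n$ and $T=O(n)$, inequality (9) shows that their posterior mass is at most $1/n$.

*Step 3: averaging small networks.* Let $h$ be regular with $Q_h(Y)\le\|Z\|^2+C_3T$. Take $\eta$ from Lemma 3, applied to $\Psi_h$ and $Y$. Put
$$v=\Psi_h\eta,\qquad m=|\eta|_0+30D\gamma_h .$$
Then $Em\le C\gamma_h$. By Lemma 4, $v$ is within $1/n$ of $\mathcal N^+(m)$. So (7) gives, for every outcome of $\eta$,
$$\|Y-v\|^2\ge\|Z\|^2+\tfrac12\|v-f_0\|^2-Cm\log n .$$
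Take the expectation over $\eta$ and use $E\|Y-v\|^2\le Q_h(Y)$. We obtain
$$E\|v-f_0\|^2\le C(T+\gamma_h\log n).$$

Since $Ev=\mu_h$, Jensen's inequality gives the first part of (3). By Markov's inequality, some outcome of $\eta$ has both $m\le3Em$ and $\|v-f_0\|^2\le3E\|v-f_0\|^2$. This gives the second part. ∎

## Appendix A. Proofs of the propositions

### A.1. Proof of Proposition 1

We show that, for $f_0\in\mathcal G$ and all large $k\le n$,
$$b(Ck)\le C(k\log k)^{-2s}. \tag{11}$$
Looking up Taylor coefficients is an idea from [10]. Reusing a short table is Lupanov's device [11], and a logarithmic gain of this kind for continuous functions appears in [22].

*Elementary steps.* A *step* applies a continuous piecewise linear function with at most $Ck$ knots to an affine combination of $x$ and of numbers already computed. All coefficients, knots and slopes are bounded by a fixed power of $n$. One block of width $Ck$ performs a step and writes the result into an unused coordinate of the state. The last result is sent to the output.

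By positive homogeneity of $\sigma$, we may divide the incoming weights of each unit by a power of $n$, and store each result divided by a larger power. Doing this block by block makes all hidden parameters at most one in absolute value. The compensating factor at the output is a fixed power of $n$, which $\tau_l\ge n^A$ absorbs for large $A$. A bounded number of steps therefore defines an element of $\mathcal N(Ck)$, provided $H,D,A$ are large enough.

Only the values at the $n$ design points matter. This makes three operations available.

- *Rounding.* For bounded $v$ and an integer $J\le k$, one step computes an integer $I$ with $|Jv-I|\le1$. Indeed, each interval $[i,i+1]$ contains an open interval of length $1/(n+1)$ free of the $n$ values of $Jv$. Let a staircase rise from $i$ to $i+1$ there.
- *Tables.* Let an integer vector range over a box with at most $Ck$ points. An affine map codes it as a single integer. Interpolation then computes any polynomially bounded function of it in one step.
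- *Products.* Repeated rounding with $J=\lfloor\sqrt k\rfloor$ writes a bounded number as $\sum_{i\le r}I_iJ^{-i}+O(J^{-r})$, with integers $|I_i|\le CJ$. The product of two such digits is a table. So boundedly many steps multiply two bounded numbers to within any fixed power of $1/k$.

*One Hölder function.* Let $g$ lie in a ball of $C^\beta(\mathbb R^t)$, and let its argument $v$ be bounded. Put $J=\lfloor k^{1/t}\rfloor$, round $Jv$ to $I\in\mathbb Z^t$, and set $u=Jv-I\in[-1,1]^t$. By Taylor's theorem,
$$g(v)=P_I(u)+J^{-\beta}\chi_I(u).$$
Here $P_I$ is a polynomial of degree less than $\beta$ with bounded coefficients, and $\chi_I$ lies in a fixed ball of $C^\beta([-2,2]^t)$. Tables and products compute $P_I(u)$ with error $O(k^{-\beta/t-1})$.

The sup-norm $\epsilon$-entropy of that ball is at most $C\epsilon^{-t/\beta}$ [7]. So the ball contains a net $\{\chi^{(j)}\}$ with at most $\sqrt k$ elements and radius $C(\log k)^{-\beta/t}$. One table maps $I$ to the index $j$ of an element nearest to $\chi_I$.

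Now put $J'=\lfloor k^{1/(2t)}\rfloor$ and round $J'u$ to $I'$. The pair $(j,I')$ ranges over a box with at most $Ck$ points, so a second table computes $\chi^{(j)}(I'/J')$. This differs from $\chi_I(u)$ by at most
$$C(\log k)^{-\beta/t}+C(J')^{-(\beta\wedge1)}\le C(\log k)^{-\beta/t}.$$
We have thus computed $g(v)$ with error at most $C(k\log k)^{-\beta/t}$.

*Composition.* Apply this construction to the components of $g_0,\dots,g_q$ in turn. Passing through $g_l$ raises a small error to the power $\beta_l\wedge1$, up to a constant. The final error at every design point is therefore at most $C\sum_i(k\log k)^{-\beta_i^*/t_i}$. This proves (11). The number of steps and the exponents of $n$ are bounded in terms of $p$.

Finally take $k=\lceil n^{1/(2s+1)}/\log n\rceil$. By (11), $b(C'k)\le C'k(\log n)/n$ for a large integer $C'$. Hence $k_n\le C'k$, which is the stated bound on $\varepsilon_n$. The last assertion follows from Theorem 2 with $2\kappa<1/(2s+1)$. ∎

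### A.2. Proof of Proposition 2

(i) Let $k=\lfloor cN_n/\log n\rfloor$. If $\underline k_n\le k$, then $k\ge1$ and $f_0$ lies within $(M+1)e_n$, in $\|\cdot\|_n$, of a point of the net (6). For small $c$ this event has probability at most $e^{Ck\log n-N_n}\le e^{-N_n/2}$. Otherwise $\underline k_n\ge cN_n/\log n$, while $k_n\le ne_n^2/\log n$.

(ii) All the functions $f_0$ lie in one ball of $C^\beta$. To see this, differentiate $\lfloor\beta\rfloor$ times and split an increment between $x$ and $x'$ at the level $2^{-j}\asymp\|x-x'\|$. Both parts are geometric sums because $\beta$ is not an integer. By Proposition 1 we may take $e_n=Cn^{-\beta/(2\beta+d)}$.

Fix a vector $g$ and a level $j$ with $2^j\le m/4$, and condition on the signs at all other levels. In each of the $2^{jd}$ dyadic cells, the bump equals one on a fraction at least $4^{-d}2^{-jd}$ of all design points. So for at least one of the two values of $\zeta_{j\nu}$, that cell contributes at least $\delta^24^{-d}2^{-j(2\beta+d)}$ to $\|f_0-g\|_n^2$.

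The contributions of the cells are independent. Hoeffding's inequality gives
$$P^*\big(\|f_0-g\|_n\le c2^{-j\beta}\big)\le\exp(-2^{jd}/8).$$
Choose the largest $j$ with $c2^{-j\beta}\ge(M+1)e_n$. Then $2^j=o(m)$, and (i) applies with $N_n=2^{jd}/8\asymp ne_n^2$. The Borel–Cantelli lemma completes the proof. ∎

### A.3. Proof of Proposition 3

Let $f_0(x)=f_{0,n}(x)=a_nx$, with $a_n>0$ chosen so that $\|f_0\|^2=\log n$. For large $n$ we have $f_0\in\mathcal N(1)$. Thus $b\equiv0$ and the polished tail condition holds. The squared Euclidean distance from $f_0$ to the constant vectors is $(1/4+o(1))\log n$.

Let $\mathcal C$ be the set of $h$ for which every unit is constant on the design. We show that the posterior concentrates on $\mathcal C$.

*Small nonzero increments are unlikely a priori.* Fix two consecutive design points, and let $\Delta_l$ be the increment of $z_l$ between them. Then $\|\Delta_0\|=1/n$. Given the earlier blocks and the incoming weights of block $l$, the vector $\Delta_l-\Delta_{l-1}$ is centred, isotropic and normal. Projecting onto $\Delta_{l-1}$ shows that
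$$\Pi\big(\|\Delta_l\|\le v\|\Delta_{l-1}\|\big)\le Cv,\qquad v\le1/2,$$
because the densities of $N(1,\cdot)$ are uniformly bounded on $[-1/2,1/2]$.

Put $u=n^{-A/2}$ and $v=(nu)^{1/H}$. Outside an event of probability $Cv$, we have $\|\Delta_l\|\ge u/v$ for all $l<H$.

A nonzero increment of a ReLU unit in block $l$ equals, up to sign, one of its two inputs or their difference. These are conditionally normal, with standard deviation at least $1$ or equal to $\|\Delta_{l-1}\|$, respectively. The expected number of units is $\lambda H$. Hence, with prior probability at least $1-Cnv$, every nonzero increment of every unit between consecutive design points exceeds $u$ in absolute value.

*Concentration on $\mathcal C$.* Suppose that some unit has an increment exceeding $u$. Given $h$, the corresponding difference $Y_{i+1}-Y_i$ is then normal under the prior predictive law, with standard deviation at least $n^{A/2}$. So the prior predictive probability of $\{h\notin\mathcal C,\ \|Y\|\le n\}$ is at most
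$$Cnv+Cn^{1-A/2}\le n^{-6}$$
for large $A$. Write $p_f$ for the density of $Y$. By Fubini's theorem this probability equals
$$E_{f_0}\Big[\mathbf 1\{\|Y\|\le n\}\int_{h\notin\mathcal C}\frac{p_f}{p_{f_0}}(Y)\,d\Pi\Big].$$

The event that all widths vanish and $|\xi_0|\le1/n$ has prior mass at least $c/n$. Uniformly on this event, $\log(p_f/p_{f_0})=-\frac12\log n+O_P(\sqrt{\log n})$. Thus $\int(p_f/p_{f_0})\,d\Pi\ge n^{-3}$ with probability tending to one. By Markov's inequality, $\Pi(h\notin\mathcal C\mid Y)\le n^{-2}$ with probability tending to one.

*The radius.* Given $h\in\mathcal C$, the function $f$ is a constant with prior variance at least one. Its posterior is normal, with mean within $|\bar Y|/n$ of $\bar Y$ and variance at most $1/n$. Since $\|\mu_h\|\le\|Y\|$ for every $h$, we get
$$\|\hat f-\bar Y\mathbf 1\|=o_P(1),\qquad \sqrt n\,r_\alpha=O_P(1).$$
On the other hand $\|\hat f-f_0\|\ge(1/2-o_P(1))\sqrt{\log n}$. The claim follows. ∎

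## Appendix B. Proofs of the remaining results

### B.1. Proof of Lemma 1

We follow the argument of [20, Lemma 1]. Choose $j\ge1$ with $\rho^{-j}\ge2M^2$, and put $k=\lfloor(k_n-1)/R^j\rfloor$. If $k<k_0$, then $k_n/\underline k_n\le k_n\le k_0R^j$.

Otherwise, iterate Definition 1, using $b\ge b^+$:
$$b^+(k)\ge\rho^{-j}b(R^jk)\ge\rho^{-j}b(k_n-1)>\rho^{-j}\frac{(k_n-1)\log n}n\ge M^2\varepsilon_n^2 .$$
Hence $\underline k_n\ge k+1\ge k_n/R^j$. ∎

### B.2. Proof of Lemma 3

Put
$$U=\begin{pmatrix}\Psi\\ n^{-1}I_N\end{pmatrix},\qquad \bar y=\begin{pmatrix}y\\0\end{pmatrix},\qquad \omega=(1-n^{-2})^{-1}\le2,\qquad G=\omega U^TU .$$
Draw $S\subset\{1,\dots,N\}$ with probability $\det G_S/\det(I+G)$, where $G_S$ is the principal submatrix. Let $P_S$ be the orthogonal projection onto the span of the columns of $U$ indexed by $S$.

For any vector $u$, sum the principal minors of the Gram matrix of $(\sqrt\omega\,U,u)$. This gives
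$$\det(I+\omega UU^T+uu^T)=\sum_S\det G_S\,\big(1+\|(I-P_S)u\|^2\big).$$
The left side also equals $\det(I+G)\{1+u^T(I+\omega UU^T)^{-1}u\}$. We obtain the identity of [4, 14],
$$E(I-P_S)=(I+\omega UU^T)^{-1}. \tag{12}$$

Define $\eta$, supported on $S$, by $U\eta=P_S\bar y$. Then
$$\|y-\Psi\eta\|^2+n^{-2}\|\eta\|^2=\|(I-P_S)\bar y\|^2\le\|y\|^2,$$
so $\|\eta\|\le n\|y\|$. By (12), the expectation of the left side is
$$\bar y^T(I+\omega UU^T)^{-1}\bar y=\min_\xi\{\|\bar y-U\xi\|^2+\omega^{-1}\|\xi\|^2\}=\min_\xi\{\|y-\Psi\xi\|^2+\|\xi\|^2\}=Q(y).$$

Let $\xi^*$ be the common minimizer. By (12) again, $EU\eta=U\xi^*$. The first $n$ coordinates give $E\Psi\eta=\Psi\xi^*=K(I+K)^{-1}y$.

Finally, differentiate $\det(I+xG)=\sum_Sx^{|S|}\det G_S$ at $x=1$:
$$E|S|=\operatorname{tr}G(I+G)^{-1}\le\omega(\gamma+Nn^{-2})\le2\gamma+4 .\qquad∎$$

### B.3. Proof of Lemma 4

If $H=1$, then $\Psi_h\eta$ itself belongs to the stated class. Let $H\ge2$, so that the prior is (P) and the widths are at most $n$.

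Write $a_l$ for the $k_l\times D$ matrix with rows $a_{lj}$. Fix $l<H$ and a column $a$ of $a_l$. Then $\|a\|\le n^{3/2}$. Apply Lemma 3 to the matrix $\tau_l\Phi_l$ and the vector $y=\tau_l\Phi_la$. We have $Q(y)\le\|a\|^2$. The value of $\gamma$ is at most $\gamma_h$, because $\tau_l^2\Phi_l\Phi_l^T\preceq K_h$.

Since $2\gamma_h+4\le10\gamma_h$, Markov's inequality provides a vector $\tilde a$ with
$$|\tilde a|_0\le30\gamma_h,\qquad\|\Phi_l(\tilde a-a)\|\le2n^{3/2}/\tau_l,\qquad\|\tilde a\|\le2n^{5/2}.$$
Do this for every column to form $\tilde a_l$, and set $\tilde a_H=0$.

Let $g$ be the network with the original stem and incoming weights, the residual weights $\tilde a_l$, and the output weights $\eta$. A unit whose outgoing weights all vanish can be deleted. Therefore $g\in\mathcal N^+(|\eta|_0+30D\gamma_h)$.

Let $\tilde\Phi_l$ be the feature matrices of $g$ before this deletion. Let $e_l$ be the Frobenius distance between the $n\times D$ matrices of states $z_l$ of the two networks. Then $e_0=0$. Since $\sigma$ is 1-Lipschitz,
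$$\|\tilde\Phi_l-\Phi_l\|\le Cn^{3/2}e_{l-1}.$$
For $l<H$ it follows that
$$e_l\le e_{l-1}+\|\tilde\Phi_l-\Phi_l\|\,\|\tilde a_l\|+\|\Phi_l(\tilde a_l-a_l)\|\le Cn^4e_{l-1}+Cn^{3/2}/\tau_l .$$
As $\tau_{l-1}=n^6\tau_l$, induction gives $e_l\le Cn^{3/2}/\tau_l$ for $l<H$. Hence $\tau_l\|\tilde\Phi_l-\Phi_l\|\le Cn^{-3}$ for all $l\le H$, and
$$\|g-\Psi_h\eta\|\le Cn^{-3}\|\eta\|\le1/n .\qquad∎$$

### B.4. Proof of Theorem 2

The first inequality follows from Markov's inequality, since the posterior mean minimizes the posterior squared loss.

For the second, put $T'=T\vee n^{2\kappa}$. Under (P) we have $|\nu|\ge e^{-CT}$. So (9) says that $\int(p_f/p_{f_0})\,d\Pi\ge e^{-CT}$ on $\Omega$.

Let $j=\lceil C'T'/\log n\rceil$, which exceeds $n^\kappa$. If $C'$ is large enough in terms of $\kappa$, then
$$\Pi\big(\max_lk_l\ge j\big)\le H(e\lambda/j)^j\le n^{-2}e^{-CT}.$$
Fubini's theorem and Markov's inequality give $\Pi(\max_lk_l\ge j\mid Y)\le1/n$ on a subset of $\Omega$ of probability at least $1-2/n$.

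We have $\gamma_h\le1+\sum_lk_l$. By Lemma 2, on that subset,
$$\|\mu_h-f_0\|^2+\gamma_h\le C_\kappa T'$$
outside a set of $h$ of posterior mass at most $3/n$. For every $h$ the left side is $O(n)$, because $\|\mu_h\|\le\|Y\|$ and $\gamma_h\le n$. By (2), the left side equals $E(\|f-f_0\|^2\mid h,Y)$. Integrating over $h$ gives $E(\|f-f_0\|^2\mid Y)\le C_\kappa T'+O(1)$, as required. ∎
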